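\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Irreducibility of characters: a short proof]{A short proof of
the irreducibility\\ of irreducible characters\\ of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rajan showed that an irreducible character of a complex simple Lie
algebra, with its factors of Weyl denominator type removed, is either
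$1$ or an irreducible element of the complexified character ring. For
certain weights of $F_4$ and $G_2$ this was subject to an unproved
assumption. We give a short elementary proof which covers all types and
all weights, with no assumption.
\end{abstract}

\maketitle

\section{Introduction}
A tensor product of non-trivial finite dimensional irreducible
representations of a complex simple Lie algebra determines its factors
up to order \cite{R1}. In \cite{R2}, Rajan traced this fact to an
irreducibility property of characters, which we first describe for
$GL(n)$.

For a sequence of integers $\lambda=(a_1>\cdots>a_n=0)$, put
$S(\lambda)=\det(t_i^{a_j})$, and let $\rho=(n-1,\dots,1,0)$. Up to
powers of the determinant, the irreducible characters of $GL(n)$ are the
quotients $S(\lambda)/S(\rho)$. They can be reducible, because
$S(d\rho)$ divides $S(\lambda)$ for $d=\gcd(a_1,\dots,a_n)$. There is no
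other source of reducibility:

\begin{theorem}\label{thm:gl}
If $\lambda\neq d\rho$, then $S(\lambda)/S(d\rho)$ is irreducible in
$\C[t_1,\dots,t_n]$.
\end{theorem}

This is due to Dvornicich and Zannier \cite{DZ} and, by a different
method, to Rajan \cite{R2}. The main theorem of \cite{R2} is the
analogue for an arbitrary simple Lie algebra, in the ring of Weyl group
invariants. It is proved by induction on the rank, using a second
induction on a pair of polynomial equations, an Eisenstein criterion,
uniqueness and coprimality theorems, and degree estimates for each type.
The estimates leave out infinitely many weights of $F_4$ and $G_2$, for
which the theorem depends on a hypothesis called Assumption NMFG. (Our
references to \cite{R2} are to its arXiv version.)

We prove that theorem, without the hypothesis, as Theorem
\ref{thm:main}. The proof uses Weyl's formulas, standard facts on root
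systems, and the prime divisors of the numbers $1-\zeta$ for roots of
unity $\zeta$. It needs no result of \cite{R2}, and never invokes
irreducibility in lower rank.

Here is the idea. Divide the Weyl numerator by its highest term, to get
a polynomial $f$ in the variables $x_i=e^{-\alpha_i}$ which restricts to
$1-x_i^{m_i}$ on the $x_i$-axis. Suppose that $f=uv\Pi$, where $\Pi$ is
the factor of denominator type. If we put $x_i=\zeta$, each coefficient
of $f$ becomes a root of unity times some $1-\zeta^n$. This forces one
of $u$, $v$ to be identically $1$ on the $x_i$-axis. In an invariant
factorization, that factor is then fixed by the reflection $s_i$, and so
is its logarithm. In types $A$, $D$, $E$, a single coefficient of
$\log f$ now gives a contradiction. When there are two root lengths, one
more possibility has to be excluded, that one factor takes the long axes
and the other the short ones. This is done by a computation at the
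multiple bond of the Dynkin diagram.

Three ingredients come from earlier work. The cofactor expansion is from
\cite{R1}. The use of cyclotomic units, and of roots of unity whose
ratio has prime power order, is from \cite[Section 6]{R2}, where it
starts the induction; here it is applied directly in every rank. Taking
the logarithm of the Weyl numerator is the device with which Venkatesh
and Viswanath \cite{VV} reproved and extended the theorem of \cite{R1}.

The main theorem is stated in Section \ref{sec:lie}, and its consequence
for algebraic groups in Section \ref{sec:groups}. Section
\ref{sec:cofactor} gives two expansions of $f$. In Section \ref{sec:key}
the theorem is reduced to three propositions, which are proved in
Sections \ref{sec:arith}, \ref{sec:equal} and \ref{sec:two}. Section
\ref{sec:noninv} is a supplement: it allows non-invariant factors in
types $A$, $D$, $E$, and so recovers Theorem \ref{thm:gl}.

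\section{Simple Lie algebras}\label{sec:lie}

\subsection{Notation}
We refer to \cite{B} and \cite{H} for root systems and Weyl's formulas.
Let $\Phi$ be the root system of a complex simple Lie algebra, with Weyl
group $W$, sign character $\epsilon$, weight lattice $P$ and root
lattice $Q$. Let $I$ be the set of nodes of the Dynkin diagram. To
$i\in I$ belong a simple root $\alpha_i$, a reflection $s_i$ and a
fundamental weight $\omega_i$. For $J\subset I$, let $W_J$ and $Q_J$ be
the groups generated by the $s_j$ and by the $\alpha_j$ with $j\in J$.
The \emph{labels} of a weight $\lambda$ are the integers
$m_i(\lambda)=\pair{\lambda}{\alpha_i^\vee}$. Put
\[ S(\lambda)=\sum_{w\in W}\epsilon(w)e^{w\lambda}\in\Z[P]. \]

Let $\kappa\in\{1,2,3\}$ be the ratio of the squared lengths of long and
short roots. Set $\kappa_{ik}=\kappa$ if $\alpha_i$ is shorter than
$\alpha_k$, and $\kappa_{ik}=1$ otherwise. Let $\rho$ be the weight with
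all labels $1$, and $\tilde\rho$ the weight with label $\kappa$ at short
nodes and $1$ at long nodes. In the simply laced case $\tilde\rho=\rho$.

\subsection{Divisibility}
\begin{lemma}\label{lem:gcd}
Let $J\subset I$ be connected, $i\in J$ and $\lambda\in P$. Then
\[ \gcd\{\pair{w\lambda}{\alpha_i^\vee}: w\in W_J\}
   =\gcd\{\kappa_{ik}m_k(\lambda): k\in J\}. \]
\end{lemma}

\begin{proof}
We show that the orbit $W_J\alpha_i^\vee$ and the vectors
$\kappa_{ik}\alpha_k^\vee$ span the same lattice. The second lattice
contains $\alpha_i^\vee$. It is stable under $W_J$, because $\kappa$
divides $\pair{\alpha_l}{\alpha_k^\vee}$ when $\alpha_l$ is long and
$\alpha_k$ is short. Conversely, roots of equal length are conjugate, so
the first lattice contains $\alpha_k^\vee$ whenever
$|\alpha_k|=|\alpha_i|$. If such a $k$ is joined to $l\in J$ by a
multiple bond, it also contains
$s_l\alpha_k^\vee-\alpha_k^\vee=\kappa_{il}\alpha_l^\vee$ and all its
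conjugates.
\end{proof}

From now on $\lambda$ is dominant and regular, with labels $m_i>0$. For
$\alpha\in\Phi$ define
\[ d_\alpha=\gcd\{\pair{w\lambda}{\alpha^\vee}:w\in W\},\qquad
   d_i=d_{\alpha_i},\qquad
   \delta=\delta(\lambda)=\sum_{i\in I}d_i\omega_i. \]
The number $d_\alpha$ depends only on the length of $\alpha$. By Lemma
\ref{lem:gcd},
\begin{equation}\label{eq:d}
 d_i=\gcd\{\kappa_{ik}m_k:k\in I\}.
\end{equation}
Thus $\delta$ is $d\rho$ or $d\tilde\rho$, where $d=\gcd_k m_k$, and
$\delta=\lambda$ exactly when $\lambda$ is a multiple of $\rho$ or of
$\tilde\rho$.

The vectors $d_\alpha\alpha$ form a root system, similar to $\Phi$ or to
its dual, with Weyl group $W$ and coroots $\alpha^\vee/d_\alpha$. For
this system $\lambda$ is a dominant regular weight, and $\delta$ is the
sum of the fundamental weights. Weyl's denominator formula for it reads
\begin{equation}\label{eq:Pi}
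 S(\delta)=e^{\delta}\,\Pi,\qquad
 \Pi=\prod_{\alpha>0}(1-e^{-d_\alpha\alpha}),
\end{equation}
and Weyl's character formula shows that
\[ C(\lambda)=S(\lambda)/S(\delta) \]
is an element of $\Z[P]^W$ with highest term $e^{\lambda-\delta}$.

\begin{remark}
For $\lambda\neq\delta$ this is the element $C(\lambda)$ of \cite{R2}.
There one divides by the least common multiple of the $S(\xi)$, where
$\xi$ runs over the multiples of $\rho$ and $\tilde\rho$ with
$m_i(\xi)\mid m_i$ for all $i$. The weight $\delta$ is one of these. For
any of them, \eqref{eq:d} gives $d_\alpha(\xi)\mid d_\alpha(\lambda)$,
so $S(\xi)=S(\delta(\xi))$ divides $S(\delta)$ by \eqref{eq:Pi}.
\end{remark}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $\lambda$ be a dominant regular weight which is not a multiple of
$\rho$ or of $\tilde\rho$. Then $C(\lambda)$ is irreducible in
$\C[P]^W$.
\end{theorem}

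\section{Characters of simple algebraic groups}\label{sec:groups}
The passage to groups is the same as in \cite[Section 3]{R2}.

\begin{theorem}
Let $G$ be the simply connected complex algebraic group with root system
$\Phi$. Suppose that $\delta(\lambda)=\rho\neq\lambda$, and let $\chi$
be the irreducible character of highest weight $\lambda-\rho$. For every
$N\geq1$, the function $g\mapsto\chi(g^N)$ is irreducible in the ring
$\cO(G)$ of regular functions on $G$.
\end{theorem}

\begin{proof}
The ring $\cO(G)$ is factorial and its units are the non-zero constants
\cite{FI}, \cite{KKV}. Conjugation permutes the prime factors of a class
function up to scalars. As $G$ is connected and perfect, it fixes each
of them. So it suffices to prove irreducibility in the ring of class
functions, which restriction to a maximal torus identifies with
$\C[P]^W$. There our function is $S(N\lambda)/S(N\rho)=C(N\lambda)$, and
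Theorem \ref{thm:main} applies.
\end{proof}

\section{Cofactor expansions and logarithms}\label{sec:cofactor}
Write $x^\beta=e^{-\beta}$ and $x_i=x^{\alpha_i}$, so that $\C[Q]$ is
the ring of Laurent polynomials in the $x_i$, and
$wx^\beta=x^{w\beta}$. For a polynomial $F$ and $J\subset I$, let $F_J$
be obtained by putting $x_k=0$ for all $k\notin J$. We abbreviate
$F_{\{i\}}$ to $F_i$ and $F_{\{i,j\}}$ to $F_{ij}$. If $F$ is fixed by
$s_j$ with $j\in J$, then so is $F_J$. Since the longest element of
$W_J$ makes every $\alpha_j$ with $j\in J$ negative,
\begin{equation}\label{eq:const}
 \text{a $W_J$-invariant polynomial in the $x_j$, $j\in J$, is constant.}
\end{equation}

\subsection{Two expansions of the Weyl numerator}
For a weight $\xi$ whose labels on $J$ are positive, put
\[ f_J(\xi)=\sum_{w\in W_J}\epsilon(w)x^{\xi-w\xi}. \]
We write $f=f_I(\lambda)=e^{-\lambda}S(\lambda)$. Part (b) of the next
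lemma is the cofactor expansion of \cite{R1}.

\begin{lemma}\label{lem:exp}
Let $k\in J$ and $K=J\setminus\{k\}$.

\textup{(a)} With $n_w=\pair{w\xi}{\alpha_k^\vee}$, we have
\[ f_J(\xi)=\sum_{w\in W_J,\ n_w>0}\epsilon(w)\,x^{\xi-w\xi}\,
   (1-x_k^{n_w}). \]
Different summands involve different monomials in the $x_j$, $j\in K$.

\textup{(b)} In increasing powers of $x_k$,
\[ f_J(\xi)=f_K(\xi)-x_k^{m_k(\xi)}f_K(s_k\xi)+\cdots. \]
\end{lemma}

\begin{proof}
(a) Pair $w$ with $s_kw$. The orbit $W_J\xi$ lies on a sphere, so the
line through $w\xi$ in the direction $\alpha_k$ meets it only in $w\xi$
and $s_kw\xi$.

(b) Apply a reduced word for $w$ to $\xi$, one letter at a time. Each
letter $s_j$ subtracts a positive multiple of $\alpha_j$. The first
$s_k$ to be applied subtracts at least $m_k(\xi)\alpha_k$, with equality
exactly when all the letters applied before it commute with $s_k$. So
the exponent of $x_k$ in $x^{\xi-w\xi}$ is $0$ for $w\in W_K$, is
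$m_k(\xi)$ for $w\in W_Ks_k$, and is larger otherwise.
\end{proof}

In particular $f_J=f_J(\lambda)$ and $f_i=1-x_i^{m_i}$.

\subsection{Logarithms}
For a polynomial $F$ with constant term $1$, let $L_F(\beta)$ be the
coefficient of $x^\beta$ in the power series
\[ \log F=-\sum_{n\geq1}(1-F)^n/n. \]
It is zero if $\beta\in Q$ has a negative coordinate in the basis of
simple roots. We have $L_{FF'}=L_F+L_{F'}$. Only finitely many $n$
contribute to a given coefficient, so
\begin{equation}\label{eq:loginv}
 wF=F\quad\Longrightarrow\quad
 L_F(w\beta)=L_F(\beta)\ \text{ for all }\beta\in Q.
\end{equation}
Lemma \ref{lem:exp}(b) gives, in increasing powers of $x_k$,
\begin{equation}\label{eq:logexp}
 \log f_J=\log f_K-x_k^{m_k}\,\frac{f_K(s_k\lambda)}{f_K(\lambda)}
 +\cdots.
\end{equation}
Taking $J=I$, we see that
\begin{equation}\label{eq:gap}
 L_f\Big(\sum_i b_i\alpha_i\Big)=0\quad
 \text{if $0<b_k<m_k$ for some $k$.}
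\end{equation}

\section{Key propositions and the proof of the main theorem}
\label{sec:key}

\begin{definition}
A \emph{factorization} is an identity $f=uv\Pi$ in which $u$ and $v$ are
complex polynomials in the $x_i$ with constant term $1$. Put
$\Sigma(u)=\{i\in I:u_i\neq1\}$, and define $\Sigma(v)$ likewise. The
factorization is \emph{symmetric} if $s_iu=u$ for all
$i\notin\Sigma(u)$, and $s_iv=v$ for all $i\notin\Sigma(v)$.
\end{definition}

On the $x_i$-axis, a factorization restricts to
\begin{equation}\label{eq:axis}
 u_iv_i=(1-x_i^{m_i})/(1-x_i^{d_i}).
\end{equation}
So $i$ belongs to $\Sigma(u)\cup\Sigma(v)$ if and only if $m_i>d_i$.

\begin{proposition}\label{prop:arith}
In any factorization, $\Sigma(u)$ and $\Sigma(v)$ are disjoint.
\end{proposition}

\begin{proposition}\label{prop:equal}
In a symmetric factorization, $|\alpha_i|\neq|\alpha_j|$ whenever
$i\in\Sigma(u)$ and $j\in\Sigma(v)$.
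\end{proposition}

\begin{proposition}\label{prop:two}
Suppose that $\Phi$ has two root lengths. If, in a symmetric
factorization, one of the sets $\Sigma(u)$, $\Sigma(v)$ consists of long
nodes and the other of short nodes, then one of them is empty.
\end{proposition}

\begin{corollary}\label{cor:trivial}
In a symmetric factorization, $u=1$ or $v=1$.
\end{corollary}

\begin{proof}
By Propositions \ref{prop:equal} and \ref{prop:two}, one of the two
sets, say $\Sigma(u)$, is empty. Then $u$ is $W$-invariant, so $u=1$ by
\eqref{eq:const}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}
The element $C(\lambda)$ is not constant, since $\lambda\neq\delta$.
Suppose that $C(\lambda)=UV$ with $U,V\in\C[P]^W$. The substitution
$e^\beta\mapsto e^{N\beta}$, with $N=[P:Q]$, takes $C(\lambda)$ to
$C(N\lambda)$. We may therefore assume that $U,V\in\C[Q]$. Write
$U=e^\mu u$ and $V=e^\nu v$, where $u$ and $v$ are polynomials divisible
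by no $x_i$. Then $uv=f/\Pi$, and after adjusting scalars we have a
factorization.

This factorization is symmetric. Indeed $e^{s_i\mu}$ occurs in $U$, so
$x_i^{m_i(\mu)}$ occurs in $u$. If $u_i=1$, then $m_i(\mu)=0$, so $s_i$
fixes $e^\mu$, and hence fixes $u$. The same holds for $v$. By Corollary
\ref{cor:trivial}, one of $U$, $V$ is a $W$-invariant monomial, that is,
a constant. \qed

\section{An arithmetic argument}\label{sec:arith}
In this section we prove Proposition \ref{prop:arith}. Recall that if
$\fp$ is a prime ideal over $p$ in the ring of all algebraic integers,
then a root of unity is congruent to $1$ modulo $\fp$ if and only if its
order is a power of $p$.

The coefficients of $u$ and $v$ are algebraic integers. To see this,
substitute $t,t^M,t^{M^2},\dots$ for the variables, with $M>\deg f$, so
that distinct monomials stay distinct. Then $f$ becomes an element of
$\Z[t]$ with constant term $1$. It is thus a product of factors
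$1-\theta t$ with $\theta$ integral, and $u$, $v$ become partial
products.

Fix $i$, and write $m=m_i$, $d=d_i$. By \eqref{eq:axis}, the set
\[ Z=\{\zeta\in\C:\zeta^m=1,\ \zeta^d\neq1\} \]
is the disjoint union of the zeros of $u_i$ and the zeros of $v_i$.
Write $\zeta\sim\eta$ if $\zeta$ and $\eta$ lie in the same part. We
have to show that all elements of $Z$ are equivalent.

\begin{lemma}\label{lem:link}
Let $\zeta,\eta\in Z$, and let the order of $\zeta/\eta$ be a power of a
prime $p$. If $\zeta$ has order prime to $p$, or if $\zeta^d$ has order
$p$, then $\zeta\sim\eta$.
\end{lemma}

\begin{proof}
Suppose instead that, say, $u_i(\zeta)=0=v_i(\eta)$. Put $x_i=\zeta$ in
$f=u\cdot v\Pi$, and compare the coefficients of the lexicographically
lowest monomials in the remaining variables. By Lemma \ref{lem:exp}(a)
and the definition of $d$, the polynomial $f$ does not become zero, and
its lowest coefficient is a root of unity times $1-\zeta^n$, where
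$d\mid n$ and $\zeta^n\neq1$. The lowest coefficient of $v\Pi$ is its
constant term $v_i(\zeta)(1-\zeta^d)\neq0$. Hence $v_i(\zeta)$ divides
the algebraic integer
\[ \theta=(1-\zeta^n)/(1-\zeta^d). \]
Since $1-\zeta/\eta$ divides $v_i(\zeta)$, we get $\theta\in\fp$ for
$\fp$ over $p$. But if $\zeta$ has order prime to $p$, then
$1-\zeta^n\notin\fp$. And if $\zeta^d$ has order $p$, then $\zeta^d$ is
a power of $\zeta^n$, so $\theta$ is a unit.
\end{proof}

For a prime $p$, the elements of $Z$ of $p$-power order are all
equivalent. Indeed, if there is one, then a suitable power $\zeta$ of it
has $\zeta^d$ of order $p$, and the lemma links $\zeta$ to all the
others.

Now write any $\zeta\in Z$ as the product of its primary components
$\zeta_q$. At least one component, say $\zeta_p$, lies in $Z$. Delete
the other components one at a time. We remain in $Z$, and the deletion
of $\zeta_q$ leaves an element of order prime to $q$. So the lemma gives
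$\zeta\sim\zeta_p$. Let $\omega$ be a primitive $m$-th root of unity. As
$\zeta_p$ is a power of $\omega_p$, we have $\omega_p\in Z$, and
$\omega\sim\omega_p$ in the same way. Therefore
$\zeta\sim\zeta_p\sim\omega_p\sim\omega$. \qed

\section{Proof of Proposition \ref{prop:equal}}\label{sec:equal}
The nodes of a given length form a connected diagram with simple bonds.
Suppose that it meets both $\Sigma(u)$ and $\Sigma(v)$, and number the
nodes of a shortest path in it from $\Sigma(u)$ to $\Sigma(v)$ as
$1,\dots,n$. By Proposition \ref{prop:arith} we have $n\geq2$, the
polynomial $u$ is fixed by $s_2,\dots,s_n$, and $v$ is fixed by
$s_1,\dots,s_{n-1}$. Consider the root
\[ \gamma=\alpha_1+\cdots+\alpha_n=s_n\cdots s_2\alpha_1
   =s_1\cdots s_{n-1}\alpha_n, \]
and let $d=d_\gamma=d_1=d_n$. By Proposition \ref{prop:arith} again,
$u_1=(1-x_1^{m_1})/(1-x_1^d)$ with $m_1>d$. So \eqref{eq:loginv} gives
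$L_u(d\gamma)=L_u(d\alpha_1)=1$. Likewise $L_v(d\gamma)=1$, while
$L_\Pi(d\gamma)=-1$ by \eqref{eq:Pi}. Hence
\[ L_f(d\gamma)=1+1-1=1. \]
As $0<d<m_1$, this contradicts \eqref{eq:gap}. \qed

\medskip
The proof of Theorem \ref{thm:main} is now complete in types $A$, $D$
and $E$.

\section{Root systems with two root lengths}\label{sec:two}
We prove Proposition \ref{prop:two}. Let $I=I_1\sqcup I_2$ be the
partition by length, and suppose that $\Sigma(u)\subset I_1$ and
$\Sigma(v)\subset I_2$ are both non-empty. We do not specify which class
is the long one. Write $\Pi=\Pi'\Pi''$, where $\Pi'$ is the product over
the positive roots having the length of the class $I_1$, and put
$g=u\Pi'$, $h=v\Pi''$. A simple reflection permutes the positive roots
of the other length, so
\begin{equation}\label{eq:gh}
 f=gh,\qquad s_jg=g\ \ (j\in I_2),\qquad s_ih=h\ \ (i\in I_1).
\end{equation}
Let $1\in I_1$ and $2\in I_2$ be the ends of the multiple bond. Put
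\[ x=x_1,\quad y=x_2,\quad a=m_1,\quad b=m_2,\quad
   q=\kappa_{12},\quad p=\kappa_{21}. \]
Then $s_1\alpha_2=\alpha_2+q\alpha_1$, $s_2\alpha_1=\alpha_1+p\alpha_2$
and $pq=\kappa$. We are free to exchange the two classes, which
exchanges $(g,a,q)$ with $(h,b,p)$.

\subsection{The rank two face}\label{sec:ranktwo}
\emph{We claim that $a\mid qb$ or $b\mid pa$.}

Suppose that neither holds. Since $pq<4$, we have $qb<2a$ or $pa<2b$,
and we may assume the former. Let $k$ be the largest multiple of $b$
with $qk<2a$. Then $2qk\geq q(k+b)\geq2a$, and equality throughout would
give $qb=a$. So $t=qk-a$ satisfies $0<t<a$.

Let $\beta=a\alpha_1+k\alpha_2$. Since $L_f=L_g+L_h$, where $L_g$ is
invariant under $s_2$ and $L_h$ under $s_1$, we have
\begin{equation}\label{eq:alt}
 \sum_{w\in W_{\{1,2\}}}\epsilon(w)L_f(w\beta)=0.
\end{equation}
The vectors $w\beta$ and $s_2w\beta$ have the same
$\alpha_1$-coordinate. For $w=1,\,s_2s_1,\,(s_2s_1)^2,\dots$ this
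coordinate is
\begin{align*}
 &a,\ t,\ -a,\ -t &&\text{if } pq=2,\\
 &a,\ t,\ t-a,\ -a,\ -t,\ a-t &&\text{if } pq=3.
\end{align*}
Each entry after the first is negative or lies strictly between $0$ and
$a$. So by \eqref{eq:gap}, equation \eqref{eq:alt} says that
$L_f(\beta)=L_f(s_2\beta)$. By \eqref{eq:logexp}, these two numbers are
the coefficients of $y^k$ and $y^{pa-k}$ in
\[ -(1-y^{b+pa})/(1-y^b). \]
Now $0<k<pa$, and $b$ divides $k$ but not $pa-k$. So the two
coefficients are $-1$ and $0$, a contradiction. This proves the claim.

If $\Phi$ has rank two, the claim and \eqref{eq:d} give $a=d_1$ or
$b=d_2$, so that $\Sigma(u)$ or $\Sigma(v)$ is empty. This settles $B_2$
and $G_2$.

From now on $pq=2$, and we may assume that $a\mid qb$. If $qb=a$, then
$pa=2b$, and we exchange the classes. Thus we can arrange that
\begin{equation}\label{eq:n}
 qb=na,\quad\text{that is,}\quad 2b=npa,\qquad
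 \text{with an integer } n\geq2.
\end{equation}

\subsection{The double bond}\label{sec:double}
\emph{We claim that $a=d_1$.}

We first determine $h_{12}$. Put $z=s_2x=xy^p$; this monomial is fixed
by $s_1$. For a weight $\xi$ with labels $a',b'>0$ at the nodes $1,2$,
the eight terms of $f_{12}(\xi)$ are
\begin{equation}\label{eq:B2}
 f_{12}(\xi)=(1-x^{a'})(1-z^{a'+qb'})-y^{b'}(1-x^{a'+qb'})(1-z^{a'}).
\end{equation}
By \eqref{eq:n}, it follows that $f_{12}=(1-x^a)(1-z^a)H$, where
\[ H=(1+z^a+\cdots+z^{na})-y^b(1+x^a+\cdots+x^{na}). \]
Since $h_{12}(x,0)=1$, the polynomial $1-x^a$ is prime to $h_{12}$, and
so divides $g_{12}$. Applying $s_2$, we see that $1-z^a$ divides
$g_{12}$ too. Hence
\[ \frac{g_{12}}{(1-x^a)(1-z^a)}=\frac{H}{h_{12}} \]
is a polynomial. The left side is fixed by $s_2$ and the right side by
$s_1$. By \eqref{eq:const}, $h_{12}=H$.

Suppose now that $d=d_1<a$, and let $\zeta$ be a primitive $a$-th root
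of unity. Call a node $k$ \emph{bad} for a weight $\xi$ if
$a\nmid\kappa_{1k}m_k(\xi)$. By Lemmas \ref{lem:gcd} and
\ref{lem:exp}(a), for a connected $J$ containing the node $1$, the
polynomial $f_J(\xi)|_{x=\zeta}$ is non-zero if and only if $J$ contains
a bad node. For $\lambda$ there is a bad node by \eqref{eq:d}, but the
nodes $1$ and $2$ are not bad.

Start from $J=I$ and $\xi=\lambda$. We shrink $J$ to $\{1,2\}$ by
removing one end node $k$ at a time, and each time replace
$f_J(\xi)|_{x=\zeta}$ by the coefficient of its lowest power of $x_k$.
Let $K=J\setminus\{k\}$. By Lemma \ref{lem:exp}(b) there are two cases.
\begin{itemize}
\item If $K$ contains a bad node, the coefficient is
$f_K(\xi)|_{x=\zeta}$.
\item Otherwise $k$ is the only bad node of $J$. It is joined to its
neighbour $l\in K$ by a simple bond. On $K$, the labels of $s_k\xi$ are
those of $\xi$, except that $m_k(\xi)$ is added at $l$. So $l$ is the
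only node of $K$ which is bad for $s_k\xi$. The coefficient is
$-f_K(s_k\xi)|_{x=\zeta}$, and we continue with $s_k\xi$.
\end{itemize}
We end with $\pm f_{12}(\xi)|_{x=\zeta}\neq0$, where exactly one of the
nodes $1$, $2$ is bad for $\xi$. By \eqref{eq:B2}, with $z=\zeta y^p$,
this polynomial is
\[ \pm(1-\zeta^{a'})(1-y^{b'})(1+y^{b'}z^{a'})\qquad\text{or}\qquad
   \pm(1-\zeta^{qb'})\,y^{b'}(1-z^{a'}), \]
according as the bad node is $1$ or $2$. In both cases its non-zero
roots lie on the unit circle and have multiplicity at most two.

Taking lowest coefficients is multiplicative. The factor
$(h\Pi')|_{x=\zeta}$ of $f|_{x=\zeta}$ has constant term
$1-\zeta^d\neq0$, so for it the process just puts $x_k=0$ for
$k\neq1,2$. Since $(h\Pi')_{12}=H(1-x^d)(1-z^d)$, the polynomial
obtained above is divisible by
\[ R(y)=\big(1+y^{pa}+\cdots+y^{npa}-(n+1)y^b\big)(1-\zeta^dy^{pd}). \]
As $R(0)=1$, all roots of $R$ lie on the unit circle and are at most
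double. Each of them satisfies $y^{pa}=1$: for the first factor by the
triangle inequality, and for the second because $d\mid a$. So
$\deg R\leq2pa$. But $\deg R=npa+pd>2pa$. This proves the claim.

\subsection{End of the proof}
Take $i\in\Sigma(u)$. Then $m_i>d_i=d_1=a$, so $i\neq1$. Let $\gamma$ be
the sum of the simple roots on the path from $1$ to $i$. Then
$\gamma=w\alpha_1$, where $w$ is a product of reflections $s_k$ with
$k\in I_1\setminus\{1\}$. This $w$ fixes $h$, and fixes every
$\beta\in Q_{I_2}$. Hence $L_h(a\alpha_1+\beta)=L_h(a\gamma+\beta)$.
Also $L_f(a\gamma+\beta)=0$ by \eqref{eq:gap}, since $0<a<m_i$.
Therefore
\[ L_f(a\alpha_1+\beta)=L_g(a\alpha_1+\beta)-L_g(a\gamma+\beta)
   \qquad(\beta\in Q_{I_2}). \]
By \eqref{eq:gh} and \eqref{eq:const} we have $g_{I_2}=1$, so every
monomial of $1-g$ involves a variable from $I_1$. Thus only boundedly
many powers of $1-g$ contribute to the right side, which therefore
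vanishes for all but finitely many $\beta$. By \eqref{eq:logexp} with
$J=I_2\cup\{1\}$ and $k=1$, this means that the power series
\[ T=f_{I_2}(s_1\lambda)/f_{I_2}(\lambda) \]
is a polynomial. Its coefficients are integers.

On the $y$-axis, $T$ is $(1-y^{b+pa})/(1-y^b)$, so $b\mid pa$. With
\eqref{eq:n} this gives $b=pa$. Since $|I_1|\geq2$, either $I_2=\{2\}$,
or $\Phi=F_4$ and $I_2$ has one further node, with label $c$ say. In the
latter case, Weyl's dimension formula for $A_2$ gives
\[ T(1,1)=\frac{2b\cdot c\cdot(2b+c)}{b\cdot c\cdot(b+c)}
         =2+\frac{2b}{b+c}, \]
which is an integer only if $c=b$.

So all labels on $I_2$ are equal to $b=pa$. All labels on $I_1$ are
multiples of $d_1=a$. By \eqref{eq:d}, $d_j=b=m_j$ for every $j\in I_2$.
Hence $\Sigma(v)$ is empty, a contradiction. This proves Proposition
\ref{prop:two}, and completes the proof of Theorem \ref{thm:main}. \qed

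\section{Non-invariant factors in the simply laced case}
\label{sec:noninv}
Rajan expects $C(\lambda)$ to stay irreducible in $\C[P]$, and proves
this in type $A$ \cite{R2}. Proposition \ref{prop:arith} assumes no
symmetry, and gives the same conclusion in all simply laced types. We do
not treat this further question when there are two root lengths.

\begin{theorem}\label{thm:noninv}
If $\Phi$ is simply laced and $\lambda$ is not a multiple of $\rho$,
then $C(\lambda)$ is irreducible in $\C[P]$.
\end{theorem}

\begin{proof}
After scaling as in Section \ref{sec:proof}, it is enough to show that
the polynomial $f/\Pi$ is irreducible. Normalize its irreducible factors
to have constant term $1$. The group $W$ permutes them up to units of
$\C[Q]$; write $w\cdot F$ for this action. For $w\in W_J$, the elements
$(w\cdot F)_J$ and $w(F_J)$ agree up to a unit. All the $d_i$ have the
same value $d$. If $m_i>d$, then by Proposition \ref{prop:arith} exactly
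one factor $F^{(i)}$ is non-constant on the $x_i$-axis. Let $\Gamma_i$
be its stabilizer, let $\zeta$ be a primitive $m_i$-th root of unity,
and let $J=\{i,j\}$.

(i) \emph{If $j=i$, or $j$ is not adjacent to $i$, then
$s_j\in\Gamma_i$.} Here $f_J=\prod_{k\in J}(1-x_k^{m_k})$, so
$x_i-\zeta$ divides $F^{(i)}_J$. Hence $s_j\cdot F^{(i)}$ is
non-constant on the $x_i$-axis.

For $j$ adjacent to $i$, Lemmas \ref{lem:gcd} and \ref{lem:exp}(a) show
that $x_i-\zeta$ divides $f_J$, or equivalently $F^{(i)}_J$, if and only
if $m_i\mid m_j$.

(ii) \emph{If $j$ is adjacent to $i$ and $m_i\mid m_j$, then
$F^{(j)}=s_is_j\cdot F^{(i)}$.} This follows because
$s_is_j(x_i-\zeta)=x_j-\zeta$.

(iii) \emph{If $j$ is adjacent to $i$ and $m_i\nmid m_j$, then
$s_j\in\Gamma_i$.} In this case $F^{(i)}_J$ is not a polynomial in $x_i$
alone, so its Newton polygon has an edge not parallel to $\alpha_i$.
That polygon is a Minkowski summand of the Newton hexagon of $f_J$. So
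the edge has the same outer normal as an edge
$[\lambda-w\lambda,\lambda-ws_k\lambda]$ of the hexagon, where
$w\in W_J$, $k\in J$ and $w\alpha_k\neq\pm\alpha_i$. Then
$w^{-1}\cdot F^{(i)}$ is non-constant on the $x_k$-axis, and equals
$F^{(k)}$. By (i), $\Gamma_i$ contains the distinct reflections
$ws_kw^{-1}$ and $s_i$, which generate $W_J$.

The labels are not all equal, so there are adjacent nodes $i,j$ with
$m_i>m_j$. By (i) and (iii), $\Gamma_i$ contains every $s_l$, except
possibly when $l$ is a neighbour of $i$ with $m_i\mid m_l$. Such an $l$
is distinct from $j$ and not adjacent to it, so $s_j\in\Gamma_l$. By
(ii), $\Gamma_i$ then contains the reflection in
\[ s_ls_i\alpha_j=\alpha_l+\alpha_i+\alpha_j=s_js_i\alpha_l, \]
and hence contains $s_l$. Thus $\Gamma_i=W$.

Write $f=uv\Pi$ with $u=F^{(i)}$. For every $k$, the element $s_ku$ is
$u$ times a scalar and a power of $x_k$. If $u_k=1$, restriction to the
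$x_k$-axis shows that $s_ku=u$. The same holds for $v$. So the
factorization is symmetric, and $v=1$ by Corollary \ref{cor:trivial}.
\end{proof}

Theorem \ref{thm:gl} follows. The polynomial $S(\lambda)/S(d\rho)$ in
that statement is homogeneous and is divisible by no $t_i$. So each of
its non-constant factors is homogeneous with at least two terms, and is
a non-unit in $\C[P]=\C[t_1,\dots,t_n]/(t_1\cdots t_n-1)$.

\end{document}
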